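\documentclass[notitlepage,a4paper,aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conclusion}[theorem]{Conclusion}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{\dot\partial}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Birkhoff Theorem for Landsberg Finsler spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg spaces are the Finsler spaces whose parallel transport, though possibly nonlinear, preserves the Finsler metric tensor. They include all Berwald spaces. We prove that every Ricci-flat, spatially spherically symmetric Landsberg space, of any signature and any dimension $n\ge4$, is flat or pseudo-Riemannian. We then solve the Finsler gravity vacuum equation for all spherically symmetric Landsberg spacetimes, assuming only continuity at the light cones. Apart from the flat and the Schwarzschild--Tangherlini spacetimes, there is, locally and up to scale, exactly one solution in each dimension. It is a Berwald structure on the Nariai spacetime and it is not Ricci-flat. In four dimensions, its dual norm is an arithmetic--geometric mean.
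\end{abstract}

\maketitle

\section{$SO(n-1)$ symmetric Landsberg Finsler gravity}

According to the Jebsen--Birkhoff theorem \cite{Birkhoff,Tangherlini}, the vacuum outside a spherical body is described in general relativity by a single number, its mass. Finsler gravity allows the geometry to depend on directions as well as on points, and one would like to know how much of this rigidity remains.

Voicu, Pfeifer and Cheraghchi \cite{VPC} proved that a four-dimensional, $SO(3)$-symmetric, Ricci-flat \emph{Berwald} space is flat or pseudo-Riemannian. Their proof examines the five classes of such metrics listed in \cite{CPV}. They also asked whether the vacuum equation forces Ricci flatness when the Finsler Lagrangian is only continuous at the light cones. It does if the Lagrangian \cite{JSV}, or a suitable power of it \cite{PV}, is regular and nondegenerate there. On the other hand, Voicu, Birla and Pfeifer \cite{VBP} integrated the vacuum equation within one of the five classes and obtained three families that are not Ricci-flat.

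The next larger class is that of \emph{Landsberg} spaces. It has non-Berwald members \cite{Asanov}, and its geodesics need not come from an affine connection. Ch\'avez, Le\'on and Lujerio \cite{CLL} derived the Landsberg and Ricci equations for the symmetry considered here and constructed Ricci-flat non-Berwald examples, all with vanishing flag curvature.

In this article we prove two results. Theorem \ref{thm:RF} extends the theorem of \cite{VPC} from Berwald to Landsberg spaces and from dimension four to all dimensions $n\geq4$. Theorem \ref{thm:vac} replaces Ricci flatness by the vacuum equation and lists all solutions that are Finsler spacetimes, with no differentiability condition at the light cones. This settles the question of \cite{VPC} in spherical symmetry: Ricci flatness can fail, and it fails for exactly one geometry.

We do not use the classification \cite{CPV}. Instead, we study the Killing fields of the metric that the Lagrangian induces on each tangent space. Such isometries were applied to positive definite Landsberg spaces with rotationally invariant norms by Xu and Matveev \cite{XM}.

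Throughout, $\dim M=n=m+2\ge4$. Tangent vectors are denoted by $y$, and $\dd_i=\partial/\partial y^i$. The indices $i,j$ label all coordinates, while $\alpha,\gamma\in\{0,1\}$.

\subsection{Finsler geometry in spherical symmetry}

A \emph{pseudo-Finsler space} is a connected manifold $M$ with a smooth, positively $2$-homogeneous function $L$ such that $g_{ij}=\frac12\dd_i\dd_jL$ is nondegenerate. Here $L$ is defined on an open conic set $\mathcal A\subset TM\setminus\{0\}$ with nonempty connected fibers. The geodesic spray coefficients $G^i$ define the horizontal derivatives, the curvature and the Ricci scalar:
\begin{equation}
\delta_i=\partial_i-(\dd_iG^j)\dd_j,\qquad \cR(\partial_i,\partial_j)=[\delta_j,\delta_i],\qquad R=\tr\big(e\mapsto\cR(e,y)\big).
\end{equation}
Our $R$ equals $\mathrm{Ric}(y,y)$ in the pseudo-Riemannian case, so its sign is opposite to that in \cite{VPC}. As there, the space is called \emph{flat} if $\cR=0$ and \emph{Ricci-flat} if $R=0$.

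Following \cite{HPV}, we speak of a \emph{Finsler spacetime} if the fibers of the domain, now denoted by $\cT_x$, are convex cones on which $L>0$ and $g$ has signature $(+,-,\dots,-)$, and if $L$ extends continuously by $0$ to $\partial\cT_x$. Then $F=\sqrt L$ is concave on $\cT_x$. The spacetime is \emph{proper} if the extension of $L$ is smooth away from the origin.

\emph{Spherical symmetry} means that $M=M_0\times S^m$, with $M_0$ a surface, and that $L$ is invariant under $SO(m+1)$. Write $y=(y^0,y^1,v)$ with $v\in TS^m$, and let $w=|v|$ be the round norm. Then $L=L(x^0,x^1,y^0,y^1,w)$. We work on the \emph{reduced bundle}, the space of these five variables with $w>0$. The functions $z^\alpha=y^\alpha/w$ are coordinates on the rays of a reduced fiber, and $D_\alpha=\partial/\partial z^\alpha$. A $0$-homogeneous function is called \emph{affine} if it is affine in $z$.

Let $\hat g$ and $C$ be one half of the second and one quarter of the third derivatives of $L$ with respect to $(y^0,y^1,w)$, and put
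\begin{equation}
J=\tfrac12\dd_wL,\qquad \varrho=wJ,\qquad \lambda=\tfrac12\ln|\varrho|,\qquad \nu=\lambda-\ln w .
\end{equation}
The metric $g_{ij}dy^idy^j$ on a tangent space is the warped product $\hat g+\varrho\,d\Omega^2$, where $d\Omega^2$ is the metric of the sphere of directions $v/w$. In particular, $\varrho\ne0$.

The symbols $d$, $\grad$, $\Hess$ and $\langle\cdot,\cdot\rangle$ will refer to a reduced fiber with the metric $\hat g$. Its Christoffel symbols are the components of $C$. Hence $\grad J=\dd_w$, $\Hess J=C(\grad J)$ and $\Hess w=-C(\grad w)$. Since $\ln|J|=\lambda+\nu$ and $\ln w=\lambda-\nu$, this gives
\begin{equation}\label{eq:eik}
|d\lambda|^2-|d\nu|^2=\frac1\varrho,\qquad T:=\Hess\lambda+d\lambda\otimes d\lambda=C(\grad\nu)-d\nu\otimes d\nu .
\end{equation}

\subsection{Landsberg geometry in spherical symmetry}

A pseudo-Finsler space is of \emph{Landsberg type} if its Landsberg tensor vanishes. Equivalently, the flows of horizontally lifted vector fields preserve the fiber metrics $g_{ij}dy^idy^j$ \cite{Ichijyo}. Every Berwald space has this property.

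Consider a connected conic open subset of a reduced fiber. A $0$-homogeneous function $b$ on it will be called a \emph{potential} if
\[
A_b:=-\varrho\grad b
\]
is a Killing field of $\hat g$ and $A_b\lambda=b$. Explicitly,
\begin{equation}\label{eq:pot}
\Hess b=-d\lambda\otimes db-db\otimes d\lambda,\qquad \varrho\langle db,d\lambda\rangle=-b .
\end{equation}

Let $G^0,G^1,G^w$ be the spray coefficients of $L$, regarded as a Lagrangian in three dimensions with a cyclic coordinate of velocity $w$. Define
\begin{equation}
\beta=\frac{G^w}{w^2},\qquad \beta_\alpha=\delta_\alpha\beta,\qquad Z=[\delta_1,\delta_0],\qquad a=1+A_\beta\beta+\beta^2 .
\end{equation}
For a spherically symmetric Landsberg space, the following facts are derived in Appendix \ref{app}.
\begin{itemize}
\item The fields $\delta_\alpha$ preserve $\hat g$, $\varrho$ and $L$. Thus $Z$ is a Killing field of $\hat g$ with $Z\lambda=ZL=0$.
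\item The functions $\beta,\beta_0,\beta_1$ are potentials, and the components of $A_\beta$ are $\dd_wG^0,\dd_wG^1,\dd_wG^w$.
\item The function $\nu$ satisfies
\begin{equation}\label{eq:nu}
\delta_\alpha\nu=D_\alpha\beta,\qquad Z\nu=D_0\beta_1-D_1\beta_0 .
\end{equation}
\item The space is flat if and only if $Z$, $\beta_0$, $\beta_1$ and $a$ vanish. Its Ricci scalar is
\begin{equation}\label{eq:R}
\frac R{w^2}=z^1Z(z^0)-z^0Z(z^1)+A_{\beta_\alpha}(z^\alpha)+(m-1)(a-\beta_\alpha z^\alpha).
\end{equation}
\end{itemize}

\subsection{Landsberg Finsler gravity}

For Landsberg spaces, the action-based vacuum equation of Finsler gravity \cite{HPV,JSV} reads
\begin{equation}\label{eq:vac}
L\,g^{ij}\dd_i\dd_jR=(n+2)R .
\end{equation}
For $n=4$ this is the equation considered in \cite{VPC,VBP,PV}. Every Ricci-flat Landsberg space solves it. If $L$ is quadratic, \eqref{eq:vac} is equivalent to $R=0$.

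\section{Ricci flat solutions}

Our first main result is the following.

\begin{theorem}[A Landsberg Jebsen--Birkhoff Theorem]\label{thm:RF}
Let $(M,L)$ be a spherically symmetric Landsberg pseudo-Finsler space of dimension $n\geq4$ and of arbitrary signature. If $R=0$, then either $(M,L)$ is flat, or $L$ is the quadratic form of a Ricci-flat pseudo-Riemannian metric.
\end{theorem}

For the proof, we sort the reduced fibers into three types according to their potentials, and we solve $R=0$ for each type. The preliminary lemmas do not assume $R=0$ and will serve again in Section \ref{sec:vac}.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:pot}
Let $b,b'$ be potentials on the same domain.
\begin{itemize}
\item[(i)] If $b\not\equiv0$, then $db$ vanishes nowhere. The space of potentials has dimension at most two.
\item[(ii)] The symmetric expression $Q(b,b'):=A_bb'+bb'$ is constant. In particular, $a=1+Q(\beta,\beta)$ depends only on $x$.
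\item[(iii)] $A_bL=0$ and $A_b\nu=z^\alpha D_\alpha b-b$.
\item[(iv)] $T(\grad b)=|d\nu|^2db$, \ $(D_\alpha D_\gamma b)\langle d\nu,dz^\gamma\rangle=0$, \ and \ $A_b|d\nu|^2=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:pot}, $b$ is determined by the value of $db$ at one point, and $db(y)=0$. This gives (i). Equations \eqref{eq:pot} also give $d(\varrho\langle db,db'\rangle)=d(bb')$, which is (ii). For (iii), use $db(y)=0$, $A_bJ=-\varrho\,\dd_wb=Jz^\alpha D_\alpha b$ and $\nu=\ln|J|-\lambda$.

Differentiating the second equation \eqref{eq:pot} yields $T(\grad b)=(|d\lambda|^2-1/\varrho)\,db=|d\nu|^2db$. The ordinary second derivative of the function $wb$ is
\begin{equation}\label{eq:hessb}
w\,(D_\alpha D_\gamma b)\,dz^\alpha\otimes dz^\gamma=w\big[C(\grad b)-d\nu\otimes db-db\otimes d\nu\big].
\end{equation}
By \eqref{eq:eik}, the right side annihilates $\grad\nu$. Finally, $A_b$ is Killing, so $A_b|d\nu|^2=2\langle d\nu,d(A_b\nu)\rangle$. This vanishes because $d(A_b\nu)=z^\alpha(D_\alpha D_\gamma b)\,dz^\gamma$.
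\end{proof}

\begin{lemma}\label{lem:elem}
\begin{itemize}
\item[(i)] If $Z\nu=h$ is constant on a convex domain in a fiber, then $Z^w=-hw$ and $Z^0,Z^1$ do not depend on $w$.
\item[(ii)] If $Z\not\equiv0$ and $b\not\equiv0$ is a potential, then $Z$ and $A_b$ are linearly independent on a dense open set.
\item[(iii)] Suppose that $d\nu=0$ on an open subset of the reduced bundle and that $\beta\not\equiv0$ on its fibers. Then $C=0$ there, so that locally $L=g_0(y,y)\pm r^2w^2$, with a metric $g_0$ and a function $r$ on $M_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) From $Z\lambda=0$ we get $Zw=-hw$ and $ZJ=hJ$. As $Z$ is Killing, $[Z,\dd_w]=\grad(ZJ)=h\dd_w$.

(ii) Both $Z$ and $b$ are nonzero on dense open sets, and $Z\lambda=0$ whereas $A_b\lambda=b$.

(iii) Here $\nu=\nu(x)$ and $L=L_0(x,y^0,y^1)\pm e^{2\nu}w^2$. By \eqref{eq:nu} and Lemma \ref{lem:pot}(iii), $\beta=z^\alpha\partial_\alpha\nu$. So \eqref{eq:hessb} gives $C(\grad\beta)=0$. Now $C$ is the Cartan tensor of $L_0$, and it also annihilates $y^\alpha\dd_\alpha$. The $\dd_\alpha$-part of $\grad\beta$ is parallel to $y^\alpha\dd_\alpha$ only where $(\dd_\alpha L_0)$ is parallel to the nonzero covector $(\partial_\alpha\nu)$. This set is nowhere dense, since $L_0$ is nondegenerate. Hence $C=0$.
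\end{proof}

\begin{lemma}\label{lem:types}
Every convex conic open subset of a reduced fiber is of at least one of the following types.
\begin{itemize}
\item[I.] $\beta_0=\beta_1=0$.
\item[II.] $(\beta_0,\beta_1)\neq0$, and two independent potentials exist near each point of a dense open subset.
\item[III.] There is a nonconstant affine potential $b$ such that $\beta$ is a multiple of $b$, $\beta_\alpha=\omega_\alpha b$ with $(\omega_0,\omega_1)\ne0$, and $Zb=cb$. Here $\omega_\alpha$ and $c$ are constants.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that neither I nor II holds. Then all potentials on the domain are multiples of a single one, $b$. Write $A=A_b$ and $Q=Q(b,b)$. Since $Zb$ is a potential, we have
\begin{equation}\label{eq:ZA}
Zb=cb,\qquad [Z,A]=cA,\qquad cQ=0,\qquad |A|^2=\varrho\,(b^2-Q).
\end{equation}
It remains to show that $b$ is affine. After a linear change of the $x^\alpha$, we may take $\beta_0=b$ and $\beta_1=0$, so that $Z\nu=-D_1b$.

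\emph{Suppose $Z=0$.} Then $b=b(z^0)$. On an open set where $b''\neq0$, Lemma \ref{lem:pot}(iv) gives $A\nu=0$. This means $z^0b'=b$, which contradicts $b''\ne0$.

\emph{Suppose $Z\neq0$ and $Q=0$.} Near a point with $bL\neq0$, put $\theta=1/b$, so that $A\theta=1$. On the surface $L=\pm1$, choose a coordinate $s$ such that $A=\partial_\theta$ and the metric is $\epsilon\,ds^2+\mu(s)\,d\theta^2$, with $\epsilon=\pm1$. Then $\varrho=\mu\theta^2$. By \eqref{eq:ZA}, the Killing equation and Lemma \ref{lem:elem}(ii), $Z=Z^s\partial_s-c\theta\partial_\theta$ with a constant $Z^s\ne0$. Thus $Z\varrho=0$ gives $\mu'=2k\mu$ with $k$ constant. Substitution shows that
\[
\frac s\theta\quad(k=0),\qquad\qquad \theta+\frac{\epsilon}{k^2\mu\theta}\quad(k\neq0)
\]
is a second potential. So the domain is of type II, contrary to our assumption.

\emph{Suppose $Z\neq0$ and $Q\neq0$.} Then $c=0$, so $Z$ and $A$ commute and are orthogonal. Both preserve $L$ and, by \eqref{eq:eik} and Lemma \ref{lem:pot}(iv), $|d\nu|^2$. Therefore $|Z|^2/L$ and $|A|^2/L$ are nonzero constants, and $L|d\nu|^2$ is constant. The eigenvalue of $T$ on $A$ is $|d\nu|^2$. Its eigenvalue on $Z$ is $1/L$, because
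\[
T(Z,Z)=\tfrac12\langle d|Z|^2,d\lambda\rangle=|Z|^2/L .
\]
From $\grad\lambda=y/L+bA/|A|^2$ and \eqref{eq:eik} we find $|d\nu|^2=1/L+Q/|A|^2$. So the two eigenvalues differ.

Assume that the $z$-Hessian of $b$ is nonzero on an open set with $L\ne0$. Where $d\nu\neq0$, this Hessian has rank one and its kernel is spanned by the projection of $\grad\nu$. The kernel curves of a rank one Hessian are straight lines. Hence the ordinary derivative of $\grad\nu$ along itself, namely
\[
\tfrac12\grad|d\nu|^2-T(\grad\nu)^\sharp-|d\nu|^2\grad\nu,
\]
lies in the span of $y$ and $\grad\nu$. As the first term is parallel to $y$ and $T(y)=0$, $\grad\nu$ is an eigenvector of $T$. It is thus parallel to $A$ or to $Z$.

Consequently $Z\nu$ and $A\nu$ are both constant on some open subset. This is also true if $d\nu$ vanishes identically. But if $D_1b$ and $z^\alpha D_\alpha b-b$ are constant, then $b$ is affine, a contradiction.
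\end{proof}

The next two lemmas give the Ricci scalar for types II and III. For type II, we work on a small domain where $L\neq0$ and $d\nu\neq0$. By Lemma \ref{lem:pot}(i), a basis $\xi=(\xi_1,\xi_2)$ of potentials can replace $z$ as coordinates. Let $A_1,A_2$ be their Killing fields, $Q$ the matrix of the form $Q$ in this basis, and $\tilde Q$ the bilinear form given by the adjugate matrix. Define
\begin{equation}
E=\frac{\partial\xi}{\partial z},\qquad q=(A_1\nu,A_2\nu)=Ez-\xi\ne0,\qquad \ell(p)=\det(p,q),\qquad \eta=\det(q,\xi).
\end{equation}
Write $\beta_\alpha=\mathbf b_\alpha\cdot\xi$ and $S(p,p')=(\mathbf b_\alpha\cdot p)(E^{-1}p')^\alpha$. A prime on a function will denote its derivative along a vector field for which $\ell(\xi')=1$.

\begin{lemma}\label{lem:II}
In this setting, $Q\neq0$, the function $\varrho\det(Q-\xi\xi^T)/L$ is a nonzero constant, and $Z=k(\xi_2A_1-\xi_1A_2)$ with $k$ constant. The integral curves of $\grad\nu$ are straight lines of direction $q$ in the $\xi$-plane, along which $E$ and $q$ are constant. With $\kappa=k/\det E$ and $W=\kappa\tilde Q-mS$,
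\begin{equation}\label{eq:RII}
R/w^2=W(\xi,\xi+q)+S(\xi,q)+\tr(SQ)+(m-1)a .
\end{equation}
Moreover, $\eta\neq0$ on a dense open set. On this set there is a nowhere vanishing vector $u$ such that
\begin{gather}
E'=u\otimes(\ell\circ E),\qquad q'=-\eta u,\qquad S'=-S(\cdot,u)\otimes\ell,\qquad \kappa'=-\kappa\,\ell(u),\label{eq:var}\\
S(q,u)=-\kappa\eta\,\ell(u)-\kappa\tilde Q(q,u),\qquad S(p,p')-S(p',p)=\kappa\eta\det(p,p').\label{eq:cyc}
\end{gather}
\end{lemma}

\begin{proof}
The components of $A_1,A_2$ in the coordinates $\xi$ are the rows of the nondegenerate matrix $Q-\xi\xi^T$. Thus $Q\neq0$. The determinant $\Delta$ of this matrix satisfies $A_1\Delta=-2\xi_1\Delta$ and $A_2\Delta=-2\xi_2\Delta$, so $\varrho\Delta/L$ is constant.

The field $Z_0=[A_2,A_1]=\xi_2A_1-\xi_1A_2$ is Killing and annihilates $\lambda$ and $L$. Hence $Z$ is pointwise proportional to $Z_0$, and the factor is constant because both are Killing.

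We have $\langle d\nu,d\xi\rangle=-q/\varrho$. By Lemma \ref{lem:pot}(iv), $E$ is constant in this direction. So is $q$, since $dq=(dE)z$. Inserting $z=E^{-1}(\xi+q)$ and $\det(Z_0\xi,p)=\tilde Q(\xi,p)$ in \eqref{eq:R} gives \eqref{eq:RII}.

The second derivatives of $\xi$ with respect to $z$ are symmetric and annihilate $E^{-1}q$. They therefore have the form $u\,(\ell\circ E)^2$, which gives \eqref{eq:var}. If $\eta$ vanished on an open set, $q$ would be constant there, and $\det(q,\xi)=0$ would be impossible. Next,
\[
\eta=Z_0\nu=A_2q_1-A_1q_2=\eta\big[\tilde Q(q,u)-\eta\det(u,\xi)\big].
\]
Where $\eta\ne0$, the bracket equals $1$. Hence $u\neq0$ and $\eta'=-\eta\det(u,\xi)-1=-\tilde Q(q,u)$.

By \eqref{eq:nu}, $k\eta=S(D_0\xi,D_1\xi)-S(D_1\xi,D_0\xi)$, which is the second identity \eqref{eq:cyc}. Differentiate it with $p,p'$ fixed and then put $(p,p')=(\xi,q)$. The result is $S(q,u)=(\kappa\eta)'$, which is the first identity.
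\end{proof}

\begin{lemma}\label{lem:III}
For type III, choose the $x^\alpha$ so that $b=z^0-q$, where now $q=A_b\nu$ is a constant. Put $Q=Q(b,b)$, $h=Z\nu=\omega_1$ and $\omega(y)=\omega_\alpha y^\alpha$. Then there are a constant $\Phi$, with $(Q-q^2,\Phi)\neq0$, and a linear function $\zeta(y^0,y^1)$ such that
\begin{gather}
A_b=w\big[(Q-q^2)\dd_0+\Phi\dd_1\big]+(y^0-2qw)\dd_w,\qquad Z=(c-h)y^0\dd_0+\zeta\dd_1-hw\dd_w,\label{eq:AZ}\\
\big[(Q-q^2)\dd_0+\Phi\dd_1\big]\zeta=-(c+h)\Phi,\label{eq:zeta}\\
R=y^0\big[(c-h)y^1-\zeta-m\,\omega(y)\big]+(m+1)q\,w\,\omega(y)+w^2\big[\omega_0(Q-q^2)+h\Phi+(m-1)a\big].\label{eq:RIII}
\end{gather}
\end{lemma}

\begin{proof}
Write $A=A_b$. The relations $A\lambda=b$, $A\nu=q$ and $Ab=Q-b^2$ determine $A^w$ and $A^0$. Since $AJ=Jz^0$, we have $[A,\dd_w]=\grad(Jz^0)=z^0\dd_w-A/w$. Hence $A^1=w\,\Phi(y^0,y^1)$.

Furthermore, $A(\dd_1L)=-2\varrho\,\dd_1b=0$. Differentiating $AL=0$ with respect to $y^1$ thus gives $\dd_1\Phi=0$, and by homogeneity $\Phi$ is constant. The field $A$ is not parallel to $\dd_w$, because $AL=0$ and $J\neq0$.

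Lemma \ref{lem:elem}(i) and $Zb=cb$ give the form of $Z$, with some $1$-homogeneous $\zeta$. Equation \eqref{eq:zeta} is a component of $[Z,A]=cA$. It shows that the Hessian of $\zeta$ annihilates $(Q-q^2,\Phi)$ as well as $(y^0,y^1)$, so $\zeta$ is linear. Substitution in \eqref{eq:R} gives \eqref{eq:RIII}.
\end{proof}

For the rest of this section we assume $R=0$.

\subsection{Type I: $\beta_0=\beta_1=0$}

Here $Z\nu=0$. By Lemma \ref{lem:elem}(i),
\begin{equation}\label{eq:RI}
R=\psi(y^0,y^1)+(m-1)a\,w^2,\qquad \psi=y^1Z^0-y^0Z^1 .
\end{equation}
So $R=0$ forces $a=0$ and $\psi=0$. The first equality implies $\beta\not\equiv0$. The second says that $Z$ is parallel to $y^\alpha\dd_\alpha$. On an open set where $Z\neq0$, the relation $ZL=0$ would give $\varrho=L$, and hence $\beta=A_\beta\lambda=0$. Therefore $Z=0$.

\begin{conclusion}\label{con:I}
On a Ricci-flat domain of type I, the curvature vanishes.
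\end{conclusion}

\subsection{Type II: two potentials}

We use Lemma \ref{lem:II} on a small domain where $\eta\neq0$. The first two derivatives of \eqref{eq:RII} along the lines give
\begin{equation}\label{eq:W}
W(q,q)=0,\qquad W(\xi,q)+W(q,\xi)=-S(q,q).
\end{equation}
The linear form $W(\cdot,q)+W(q,\cdot)$ is therefore equal to $S(q,q)\,\ell/\eta$. Differentiating $W(q,q)=0$ by means of \eqref{eq:var}, we obtain
\[
0=-\kappa\,\ell(u)\tilde Q(q,q)-\ell(u)S(q,q)=-(m+1)\,\ell(u)\,S(q,q).
\]
If $S(q,q)\neq0$, then $u$ is a nonzero multiple of $q$. In that case \eqref{eq:cyc} and \eqref{eq:W} give $S(q,q)=-\kappa\tilde Q(q,q)=-mS(q,q)$, which is absurd. Hence
\[
S(q,q)=0,\qquad \kappa\tilde Q(q,q)=0,\qquad W(\cdot,q)+W(q,\cdot)=0 .
\]

Suppose $k=0$. Then $S$ is symmetric and annihilates $q$, so it is a multiple of $\ell\otimes\ell$. Thus the constant covectors $\mathbf b_\alpha$, which are not both zero, annihilate $q$. It follows that $q$ has a fixed direction, that $u\parallel q$, and that $S$ is a nonzero constant. Then \eqref{eq:RII} equals a constant minus $mS(\xi,\xi)$, and it cannot vanish.

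So $k\neq0$ and $\tilde Q(q,q)=0$. As $\tilde Q\neq0$, the vector $q$ is again parallel to a fixed vector $q_0$, and $u\parallel q_0$. The potential $p=\det(\xi,q_0)$ vanishes nowhere on our domain and satisfies
\begin{equation}\label{eq:p}
A_p\nu=0,\qquad A_pp=-p^2 .
\end{equation}
Since $u\neq0$, the affine potentials are exactly the multiples of $p$.

We now vary the base point. Transport $\xi$ horizontally along the coordinate rays issuing from the given point $x_0\in M_0$. This produces a smooth family of bases of potentials with constant matrix $Q$, and $\delta_\alpha\xi=0$ over $x_0$. The argument above applies on all nearby fibers. By continuity the same $q_0$ serves for all of them, so $A_p\nu=0$ on an open subset of the reduced bundle. Applying $\delta_\alpha$ over $x_0$ and using \eqref{eq:nu}, we find
\[
A_p(D_\alpha\beta)=0 .
\]
The functions $D_\alpha\beta$ are also constant along the lines $p=\mathrm{const}$, to which $A_p$ is transversal by \eqref{eq:p}. Hence $\beta$ is affine over $x_0$.

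The same reasoning applies at each nearby base point, so $\beta=f(x)\,p$ for a smooth function $f$. Therefore $\beta_\alpha=(\partial_\alpha f)\,p$ over $x_0$. Again, $x_0$ may be replaced by any nearby point.

\begin{conclusion}\label{con:II}
If $R=0$, any neighborhood of a type II domain with $d\nu\neq0$ contains an open subset of the reduced bundle on which $\beta$ is affine and nonzero, and $\beta_\alpha=\omega_\alpha(x)\beta$ with $\omega\neq0$.
\end{conclusion}

\subsection{Type III: one affine potential}

Consider an open set as in Conclusion \ref{con:II}. Its fibers are of type III with $b=\beta$, because
\begin{equation}\label{eq:c}
Z\beta=c\beta,\qquad c=\partial_1\omega_0-\partial_0\omega_1 .
\end{equation}
We have $a=1+Q$, $\partial_\alpha Q=2\omega_\alpha Q$ and $cQ=0$. By \eqref{eq:RIII}, the equation $R=0$ means
\begin{equation}\label{eq:sysIII}
q=0,\qquad \zeta=(c-h)y^1-m\,\omega(y),\qquad \omega_0Q+h\Phi=-(m-1)(1+Q).
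\end{equation}
If $h=0$ at some point, the last equation gives $Q\neq0$, so $c=0$. Then $Z=-m\omega_0y^0\dd_1$ with $\omega_0\ne0$, and $ZL=0$ makes $L$ degenerate. Hence $h\neq0$ everywhere.

Equations \eqref{eq:zeta} and \eqref{eq:sysIII} give $2c\Phi=-m(m-1)(1+Q)$. On an open set where $Q\neq0$ we would have $c=0$, then $Q=-1$, and then $\omega=0$. Thus
\begin{equation}\label{eq:ch}
Q=0,\qquad h\Phi=-(m-1),\qquad c=\tfrac m2\,h .
\end{equation}

We compute $c$ in a second way. In arbitrary base coordinates, write $w\beta=P_\alpha(x)y^\alpha$ and $A_\beta=w\Theta+w\beta\,\dd_w$, where $\Theta=\Theta^\alpha(x)\dd_\alpha\neq0$. Then $h=P_0\omega_1-P_1\omega_0$, and \eqref{eq:AZ} becomes
\[
Y:=\frac Zh=\Big(\frac m2-1\Big)y^\alpha\dd_\alpha+\frac m{m-1}\,\omega(y)\,\Theta-w\dd_w .
\]
We have $YL=Y\lambda=0$ and $Y\beta=\frac m2\beta$. So the vertical field $[\delta_\alpha,Y]$ annihilates $L$, $\lambda$ and $\beta$. These functions are independent where $\beta\neq0$, as one sees by applying $Y$ and $A_\beta$. Hence $[\delta_\alpha,Y]=0$.

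Since $\dd_wG^\gamma=w\Theta^\gamma(x)$ and $G^w=wP_\gamma y^\gamma$, the field $\delta_\alpha$ commutes with $w\dd_w$. By homogeneity it also commutes with $y^\gamma\dd_\gamma$, and so it commutes with $\omega(y)\Theta$. On the other hand, $[\delta_\alpha,A_\beta]=\omega_\alpha A_\beta$ shows that the $\dd_\gamma$-components of $[\delta_\alpha,\Theta]$ are $(\omega_\alpha+P_\alpha)\Theta^\gamma$. Therefore
\[
\delta_\alpha\big(\omega(y)\big)=-(\omega_\alpha+P_\alpha)\,\omega(y).
\]
Apply $\dd_\gamma$ and antisymmetrize in $\alpha,\gamma$. In view of \eqref{eq:c}, the result is $c=h$.

Comparison with \eqref{eq:ch} forces $m=2$. But for $c=h$ and $Q=q=0$, both fields \eqref{eq:AZ} annihilate $y^0$ as well as $L$. They are independent on a dense set, so $L$ is a function of $y^0$ alone and is degenerate.

\begin{conclusion}\label{con:III}
If $R=0$, there is no open set on which $\beta$ is affine and nonzero and $\beta_\alpha=\omega_\alpha(x)\beta$ with $\omega\neq0$.
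\end{conclusion}

\subsection{Proof of Theorem \ref{thm:RF}}

Let $\mathcal O$ be the open subset of the reduced bundle where $\cR\neq0$. By Conclusion \ref{con:I}, each nonempty open subset of $\mathcal O$ contains a convex coordinate neighborhood on whose fibers $\beta\not\equiv0$ and $(\beta_0,\beta_1)\not\equiv0$. If $d\nu$ were nonzero somewhere in it, Lemma \ref{lem:types} and Conclusions \ref{con:II} and \ref{con:III} would give a contradiction. By Lemma \ref{lem:elem}(iii) and continuity, $d\nu=0$ and $C=0$ on all of $\mathcal O$.

On $\mathcal O$ we thus have, locally, $L=g_0(y,y)+\epsilon r^2w^2$ and $a=1-\epsilon|dr|^2_{g_0}$, with $\epsilon=\pm1$. Ricci flatness of this warped product says that the $g_0$-Hessian of $r$ is a multiple of $g_0$, that $\epsilon r\Box r=(m-1)a$, and that the curvature of $g_0$ is proportional to $\Box r/r$. Hence $a\,r^{m-1}$ is locally constant on $\mathcal O$, and it is nonzero because $\cR\neq0$.

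The function $a^2|J/w|^{m-1}=(a\,r^{m-1})^2$ is continuous on the whole reduced bundle. So $a\neq0$ on the closure of each component of $\mathcal O$, and these components are closed. The reduced bundle and its fibers are connected, since $v=0$ has codimension $m\geq2$. Therefore $\mathcal O$ is either empty or the whole reduced bundle, and in the second case $L$ is quadratic. \ \rule{0.5em}{0.5em}

\section{All vacuum spacetimes}\label{sec:vac}

We turn to the vacuum equation \eqref{eq:vac}. For $0\le t<1$, let
\begin{equation}\label{eq:phim}
U(t)={}_2F_1\Big(\frac m4,\frac m4;\frac m2;t^2\Big),\qquad k=\frac{2U'}{mU},\qquad s=\frac k{1+tk},\qquad \varphi_m(s)=\frac{U^{2/m}}{1+tk}.
\end{equation}
Lemma \ref{lem:exist} shows that these formulas define a function $\varphi_m$ on $[0,1)$.

\begin{theorem}[Vacuum Landsberg spacetimes]\label{thm:vac}
A spherically symmetric Landsberg spacetime of dimension $n=m+2\geq4$ solves the vacuum equation \eqref{eq:vac} if and only if one of the following holds.
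\begin{itemize}
\item[(i)] It is flat.
\item[(ii)] It is Lorentzian and locally isometric to a Schwarzschild--Tangherlini spacetime.
\item[(iii)] There are a time-oriented Lorentzian metric $g_0$ on $M_0$ with $\mathrm{Ric}(g_0)=-(m-1)g_0$ and a constant $c_0>0$ such that
\begin{equation}\label{eq:nariai}
F=c_0\,\sigma\,\varphi_m(w/\sigma),\qquad \sigma=\sqrt{g_0(y,y)},
\end{equation}
on the future timelike cones of the Nariai metric $\sigma^2-w^2$.
\end{itemize}
The spacetime (iii) is of Berwald type and has $R=-(m-1)(\sigma^2-w^2)\neq0$.
\end{theorem}

In case (iii), the metric $g_{ij}$ at $v=0$ gives all symmetry orbits the same radius. Also, by Lemma \ref{lem:exist}, $L$ is not twice differentiable at the light cone. This has the following consequence.

\begin{corollary}
A non-flat, spherically symmetric Landsberg vacuum spacetime is locally Schwarzschild--Tangherlini if it is proper, or if its symmetry orbits do not all have the same radius.
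\end{corollary}

The solution (iii) has constant radius and lies outside the class studied in \cite{VBP}. Theorem \ref{thm:vac} therefore also shows that the non-Ricci-flat solutions of that class cannot be smooth and Lorentzian on a full convex cone while vanishing on its boundary.

For the proof, we first construct (iii). We then fix a fiber on which $R\not\equiv0$, exclude types II and III, and solve the equation for type I.

\subsection{Preliminary lemmas}

Let $\cT_x^*$ be the interior of the dual cone of $\cT_x$, and let $H(p)=\min\{p(y):F(y)=1\}$ be the dual norm on it.

\begin{lemma}\label{lem:dual}
The cone $\cT_x^*$ contains no line. The function $H$ is smooth, positive and bounded on bounded sets, and $|dH|\to\infty$ at every nonzero point of $\partial\cT_x^*$. If $R=R_{ij}y^iy^j$ is quadratic on $\cT_x$, then \eqref{eq:vac} is equivalent there to the linear equation
\begin{equation}\label{eq:lin}
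R_{ij}\frac{\partial^2\Psi}{\partial p_i\partial p_j}=0,\qquad \Psi=H^{-m/2}.
\end{equation}
\end{lemma}

\begin{proof}
The cone $\cT_x$ is open, so its dual contains no line. Neither does $\overline{\cT_x}$, because a positive concave function is constant on lines, while $F$ is strictly concave in non-radial directions. As $F$ vanishes on the boundary, the minimum defining $H(p)$ is attained at a unique $y\in\cT_x$. There $p=H\,dF_y$ and $dH=y$. Thus $y\mapsto F\,dF_y$ is a diffeomorphism of $\cT_x$ onto $\cT_x^*$.

If $dH$ stayed bounded along a sequence tending to $p\neq0$, a subsequence of the minimizers would converge to a vector with $F=1$, and $p$ would lie in $\cT_x^*$.

Finally, write $H^i,H^{ij}$ for the derivatives of $H$. Under the above diffeomorphism, $L=H^2$, $y^i=HH^i$ and $g^{ij}=HH^{ij}+H^iH^j$. So \eqref{eq:vac} becomes $R_{ij}(HH^{ij}-\frac n2H^iH^j)=0$, which is \eqref{eq:lin}.
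\end{proof}

Next, we write down the vacuum equation for norms of the form $F=\sigma\varphi(s)$, $s=w/\sigma$, where $\sigma(y^0,y^1)$ is a two-dimensional Lorentz--Finsler norm. Put
\[
t=\frac{-\varphi'}{\varphi-s\varphi'},\qquad\text{so that}\qquad 1-st=\frac{\varphi}{\varphi-s\varphi'},\qquad \frac{dt}{ds}=\frac{-\varphi\varphi''}{(\varphi-s\varphi')^2}.
\]
A basis of $\ker dF$ consists of $t\sigma^{-1}y^\alpha\dd_\alpha+\dd_w$, the unit tangent $\mathbf n$ of the level curves of $\sigma$, and $m-1$ orthonormal vectors of $TS^m$ perpendicular to $v$. In this basis $-g/L=-\dd^2F/F$ is diagonal, with respective entries
\begin{equation}\label{eq:diag}
\frac1{\sigma^2}\frac{dt}{ds},\qquad \frac1{\sigma^2(1-st)},\qquad \frac t{\sigma^2s(1-st)} .
\end{equation}
In general, \eqref{eq:vac} can be written as
\begin{equation}\label{eq:Pi}
nR+\Pi^{ij}\dd_i\dd_jR=0,\qquad \Pi^{ij}=y^iy^j-Lg^{ij},
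\end{equation}
where $\Pi\ge0$ is the inverse of $-g/L$ on $\ker dF$. Suppose $R=K\sigma^2+\bar aw^2$, with $\bar a$ constant and $K$ a $0$-homogeneous function of $y^0,y^1$. Setting $K_1=\frac12\dd^2(K\sigma^2)(\mathbf n,\mathbf n)$, we obtain from \eqref{eq:Pi}
\begin{equation}\label{eq:star}
\frac n2(K+\bar as^2)+(Kt^2+\bar a)\frac{ds}{dt}+(1-st)\Big(K_1+(m-1)\bar a\,\frac st\Big)=0 .
\end{equation}
If $\sigma^2$ is quadratic and $K=-\bar a\neq0$, then $K_1=-K$, and this is the Riccati equation
\begin{equation}\label{eq:ric}
(1-t^2)\frac{ds}{dt}=\frac m2+\Big(t-\frac{m-1}t\Big)s+\Big(\frac m2-2\Big)s^2 .
\end{equation}

\begin{lemma}\label{lem:exist}
The function $s(t)$ in \eqref{eq:phim} is the only solution of \eqref{eq:ric} with $s(0)=0$, and it maps $[0,1)$ diffeomorphically onto $[0,1)$. Formula \eqref{eq:nariai} defines a Berwald vacuum spacetime with $R=-(m-1)(\sigma^2-w^2)$. As $s\to1$, $\varphi_m(s)$ is asymptotic to a positive multiple of $(1-s)\,|\ln(1-s)|^{2/m}$.
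\end{lemma}

\begin{proof}
The hypergeometric equation for $U$ is
\[
(1-t^2)U''+\Big(\frac{m-1}t-(m+1)t\Big)U'=\frac{m^2}4U .
\]
The substitution \eqref{eq:phim} turns it into \eqref{eq:ric}. The difference of two solutions that are bounded near $t=0$ satisfies a linear equation whose nonzero solutions grow like $t^{1-m}$. This proves uniqueness.

The function $s(t)$ is odd and analytic, with $s'(0)=\frac12$. At a first positive zero of $s'$, differentiating \eqref{eq:ric} would give $(1-t^2)s''=\big(1+(m-1)/t^2\big)s>0$, which is impossible. Hence $s'>0$.

The third parameter of the hypergeometric function is the sum of the first two. So, as $t\to1$, we have $U\sim-c_1\ln(1-t)$ and $U'\sim c_1/(1-t)$ with $c_1>0$. It follows that $k\to\infty$ and $1-s\sim1/k$, which gives $s\to1$ and the stated behavior of $\varphi_m$.

Differentiating \eqref{eq:phim} gives $\varphi_m'/\varphi_m=-t/(1-st)$, so the two uses of the letter $t$ agree. The function $\varphi_m$ is even and analytic, so $F$ is smooth at $v=0$. The entries \eqref{eq:diag} are positive, also in the limit $s\to0$, and $F$ tends to $0$ at the boundary of the cone. Thus $F$ defines a Finsler spacetime.

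Parallel transport in the product metric $\sigma^2-w^2$ preserves $\sigma$ and $w$, and hence $F$. So $F$ is Berwald, with the connection and the Ricci tensor of that metric. The vacuum equation is then \eqref{eq:ric}.
\end{proof}

The dual norm of \eqref{eq:nariai} is $H=c_0^{-1}P\,U(\hat p/P)^{-2/m}$, where $P$ and $\hat p$ are the lengths of the two components of a covector along $M_0$ and $S^m$. For $n=4$, $U$ is $2/\pi$ times the complete elliptic integral of the first kind. By Gauss's formula, $H$ is then an arithmetic--geometric mean:
\begin{equation}
H=c_0^{-1}\,\mathrm{AGM}(P+\hat p,\;P-\hat p).
\end{equation}

From now on, $(M,L)$ is a spherically symmetric Landsberg vacuum spacetime and $x$ is a point at which $R\not\equiv0$. By convexity and symmetry, $\cT_x$ contains the projection $(y^0,y^1,0)$ of each of its vectors. We apply Lemma \ref{lem:types} to the whole reduced fiber.

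\subsection{Type II: two potentials}

Choose a small domain on which $R\neq0$ and two independent potentials exist. Suppose first that $d\nu=0$ on an open part of it. The quantity $|d\nu|^2$ is horizontally constant by \eqref{eq:eik}, and $\hat g$ is definite on $y^\perp$. So $d\nu=0$ on an open subset of the reduced bundle. Since $(\beta_0,\beta_1)\ne0$, we have $\beta\not\equiv0$ over a dense set of nearby base points. By Lemma \ref{lem:elem}(iii), $L$ is quadratic on an open set where $R\ne0$, which contradicts \eqref{eq:vac}.

We may thus assume $d\nu\ne0$. Let $\bar g=-\hat g$ be the Riemannian metric of the surface $L=1$, and let $\rho=e^\lambda$. By Lemma \ref{lem:pot}(iv), $|d\nu|_{\bar g}$ is a constant, say $\sinh\chi$, and $T=|d\nu|^2\hat g$ on $y^\perp$. Together with \eqref{eq:eik} and \eqref{eq:pot}, this gives
\begin{equation}\label{eq:obata}
\Hess_{\bar g}\phi=\cosh^2\!\chi\;\phi\,\bar g\quad\text{for }\phi=\rho,\ \rho\xi_1,\ \rho\xi_2;\qquad |d\rho|^2_{\bar g}=1+\rho^2\cosh^2\!\chi .
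\end{equation}
In particular, $\bar g$ has curvature $-\cosh^2\!\chi$. Choose coordinates with $\nu=s\sinh\chi$ and $\bar g=ds^2+\mu^2d\tau^2$. Then $\mu$, $\rho$, $\rho\xi_1$ and $\rho\xi_2$ are combinations of $e^{\pm s\cosh\chi}$ with coefficients depending on $\tau$. We denote the coefficients of $\mu$ and $\rho$ by $\mu_\pm$ and $\rho_\pm$.

We may assume $\mu_+\rho_+\ne0$, after shrinking the $\tau$-interval and possibly reversing the signs of $s$ and $\chi$. This is clear if $\rho_+\rho_-\not\equiv0$. Otherwise, say, $\rho_-=0$ on an interval. The last equation \eqref{eq:obata} then gives $\partial_\tau\rho=\pm\mu$, so $\mu_-=0$ and $\mu_+\rho_+\neq0$.

The coefficients in \eqref{eq:RII} depend only on $\tau$, and $w=\rho e^{-\nu}$. Hence $f=R/L$ has the form
\[
f=\sum_{r=-1}^1f_r(\tau)\,e^{k_rs},\qquad k_r=2r\cosh\chi-2\sinh\chi .
\]
The area form of $\bar g$ equals $|\det\hat g|^{1/2}w^3dz^0dz^1$. By Lemma \ref{lem:II}, it is also a constant times $\rho^3d\xi_1d\xi_2$. So $|\det g|^{1/2}=|\det\hat g|^{1/2}e^{(m-1)\nu}$ is a constant times $e^{n\nu}|\det E|$.

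Equation \eqref{eq:vac} says $Lg^{ij}\dd_i\dd_jf+mf=0$. The operator $g^{ij}\dd_i\dd_j$ is the Laplacian of the fiber metric plus the derivative along the gradient of $\ln|\det g|^{1/2}$. We arrive at
\[
\frac1{\mu\varpi}\Big[\partial_s(\mu\varpi\,\partial_sf)+\partial_\tau\Big(\frac\varpi\mu\,\partial_\tau f\Big)\Big]=mf,\qquad \varpi=\rho^{m-1}e^{n\nu}|\det E| .
\]
After multiplication by $e^{2\nu}$, both sides are rational functions of $e^{s\cosh\chi}$. The identity therefore persists as $s\to\infty$, where the term with $\tau$-derivatives is of lower order. (A comparable use of boundary exponents, at the light cone, is made in \cite{JSV,PV}.) The largest $r$ with $f_r\not\equiv0$ must thus satisfy
\[
k_r^2+(m\cosh\chi+n\sinh\chi)\,k_r-m=0 .
\]
For $r=1,0,-1$, the left side equals, respectively,
\[
m+2+2e^{-2\chi},\qquad -me^{2\chi},\qquad -(m-2)-2(m-1)e^{2\chi}.
\]
None of these numbers is zero.

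\begin{conclusion}\label{con:vII}
A fiber with $R\not\equiv0$ is not of type II.
\end{conclusion}

\subsection{Type III: one affine potential}

We use Lemma \ref{lem:III}. By \eqref{eq:curv}, $\cR(\partial_\alpha,e)\nu=\omega_\alpha q\,(e\cdot v)/w$. The left side is smooth at $v=0$, because $J/w$ is smooth and nonzero there. So $q=0$, and
\[
R=r_0(y^0)^2+r_1y^0y^1+r_2w^2
\]
with constants $r_0,r_1,r_2$ that are not all zero. If $Q\neq0$, we arrange $\Phi=0$ by adding a multiple of $y^0$ to $y^1$. If $Q=0$, then $\Phi\neq0$.

By \eqref{eq:AZ}, $L$ is invariant under the linear vector fields $(e\cdot v)(Q\dd_0+\Phi\dd_1)+y^0e$, and it is invariant under rotations of $v$. Write covectors as $(p_0,p_1,\pi)$. Where $\pi\neq0$, it follows that $\Psi$ is locally a function of the invariants
\[
p_1\qquad\text{and}\qquad X=Qp_0^2+2\Phi p_0p_1-|\pi|^2 .
\]
Equation \eqref{eq:lin} becomes a polynomial identity in the remaining variable $p_0$, with the following consequences.
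\begin{itemize}
\item Let $Q\neq0$. The coefficients of $p_0^2$, $p_0$ and $1$ give
\[
(Qr_0+r_2)\Psi_{XX}=0,\qquad r_1\Psi_{p_1X}=0,\qquad (Qr_0-mr_2)\Psi_X=2r_2X\Psi_{XX}.
\]
So $\Psi_{XX}=0$, or $\Psi_{p_1X}=0$, or $(m+1)\Psi_X+2X\Psi_{XX}=0$.
\item Let $Q=0$. The coefficient of $p_0$ gives $(\Phi r_1+2r_2)\Psi_{XX}=0$. If $r_1=r_2=0$, the equation itself is $\Psi_{XX}=0$. In the remaining case $\Phi r_1=-2r_2\neq0$, a shift of $y^1$ makes $r_0=0$. By homogeneity, the equation then reduces to $\Psi_X+X\Psi_{XX}=0$.
\end{itemize}
Since $\Psi$ is homogeneous of degree $-m/2$, we conclude that
\begin{equation}\label{eq:Psi}
\Psi=|p_1|^{-m/2}\big(c_1+c_2\,\vartheta(X/p_1^2)\big),\qquad c_2\neq0 .
\end{equation}
Here $\vartheta(\tau)=\tau$; or $Q=0$ and $\vartheta(\tau)=\ln|\tau|$; or $Q\neq0$ and $\vartheta(\tau)=|\tau|^j$ with $j\in\{-m/4,(1-m)/2\}$.

Let $\mathcal V$ be the set $\{p_1\neq0\}$ in the first case and $\{p_1X\neq0\}$ in the others. Formula \eqref{eq:Psi} holds with fixed constants on a component $\mathcal W$ of $\mathcal V\cap\cT_x^*$. A boundary point of $\mathcal W$ inside $\mathcal V$ would lie on $\partial\cT_x^*$. At such a point \eqref{eq:Psi} is smooth, and it is positive because $H$ is bounded. So $dH$ would stay bounded, contrary to Lemma \ref{lem:dual}. Hence $\mathcal W$ is a whole component of $\mathcal V$.

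For $\vartheta=\tau$, this makes $\mathcal W$ a half-space, which is excluded. For $\vartheta=\ln|\tau|$, it makes $\Psi$ change sign.

For $\vartheta=|\tau|^j$, let $p_1\to0$ with $p_0,\pi$ fixed. Positivity of $\Psi$ gives $c_1\geq0$. If $c_1>0$, then $H=|p_1|(c_1+c_2|X|^j|p_1|^{-2j})^{-2/m}$ tends to $0$ with bounded differential, as $-2j\geq1$. This contradicts Lemma \ref{lem:dual}. If $c_1=0$, then $H$ is a multiple of $|p_1|^{1+4j/m}|X|^{-2j/m}$ with $1+4j/m\leq0$. So $H$ is either degenerate or unbounded.

\begin{conclusion}\label{con:vIII}
A fiber with $R\not\equiv0$ is not of type III.
\end{conclusion}

\subsection{Type I: $\beta_0=\beta_1=0$}

By Conclusions \ref{con:vII} and \ref{con:vIII}, $\beta_0=\beta_1=0$ over the open set $M_1\subset M_0$ of points at which $R\not\equiv0$. There $R$ is given by \eqref{eq:RI}. Put $\bar a=(m-1)a$. If $Z=0$, both terms of \eqref{eq:Pi} have the sign of $\bar a$, and this forces $R=0$. Thus $Z\neq0$.

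Let $\sigma(y^0,y^1)=F(y^0,y^1,0)$, and let $g_0$ be its metric tensor. The field $Z=Z^\alpha(y^0,y^1)\dd_\alpha$ preserves $\sigma$ and $g_0$, so it is a nonzero constant multiple of $\sigma\mathbf n$. Hence $\psi=K\sigma^2$, with $K$ a nonzero constant times $|\det g_0|^{-1/2}$.

The flow of $Z$ is transitive on the level curves of $\sigma$, and it preserves $w$ and $F$. As $F$ vanishes at the boundary of the cone, it follows that
\[
F=\sigma\varphi(w/\sigma),\qquad \cT_x=\{w<s_0\sigma\}.
\]
The function $\varphi$ is even and strictly concave, with $\varphi(s_0)=0$. Consequently $ds/dt>0$, and $1-st\to0$ as $s\to s_0$.

Suppose $K$ takes two different values. Subtracting the corresponding equations \eqref{eq:star} gives
\[
\frac n2+t^2\frac{ds}{dt}=\mathrm{const}\cdot(1-st),
\]
which is impossible as $s\to s_0$. So $K$ and $\det g_0$ are constant on the fiber. In two dimensions a Cartan tensor with vanishing trace is zero, so $\sigma^2$ is quadratic.

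Now let $s\to s_0$ in \eqref{eq:star}. The last term tends to $0$. The factors $K+\bar as^2$ and $Kt^2+\bar a$ tend to positive multiples of $K+\bar as_0^2$, which must therefore vanish. Rescaling $\sigma$ so that $s_0=1$, we get $K=-\bar a\neq0$ and equation \eqref{eq:ric}. By Lemma \ref{lem:exist}, $F$ has the form \eqref{eq:nariai} on this fiber, with a factor $c_0(x)$.

On $M_1$ we have $Z\beta=\delta_1\beta_0-\delta_0\beta_1=0$, so $Z$ commutes with $A_\beta$. If $\beta\not\equiv0$, Lemma \ref{lem:elem}(ii) would make $|Z|^2/L$ constant on the fiber. By \eqref{eq:diag}, however, this quantity is a nonzero multiple of $1/(1-st)$. Hence $\beta=0$ and $a=1$.

It follows that $G^w=0$ and that the $G^\alpha$ do not depend on $w$. Evaluating at $w=0$, we see that they form the Levi-Civita spray of $c_0^2g_0$. Since $\delta_\alpha$ annihilates $F$, $c_0\sigma$ and $w$, the factor $c_0$ is locally constant. Finally, $\mathrm{Ric}(g_0)(y,y)=\psi=-(m-1)\sigma^2$.

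\begin{conclusion}\label{con:vI}
Over each component of $M_1$, the spacetime is the one in Theorem \ref{thm:vac}(iii).
\end{conclusion}

Over $M_1$ we have $\dd_wR=2(m-1)w$. This identity extends to the closure, so $M_1$ is closed as well as open. If $M_1=M_0$, we are in case (iii). If $M_1$ is empty, Theorem \ref{thm:RF} and the classical Birkhoff theorem \cite{Birkhoff,Tangherlini} give (i) or (ii). Conversely, (i) and (ii) are Ricci-flat, and (iii) is a solution by Lemma \ref{lem:exist}. This proves Theorem \ref{thm:vac}. \ \rule{0.5em}{0.5em}

\section{Conclusion}

The Jebsen--Birkhoff theorem holds for Ricci-flat Landsberg spaces in every signature and every dimension $n\geq4$. In particular, the vanishing of the curvature in the non-Berwald examples of \cite{CLL} is unavoidable. For Landsberg spacetimes, the vacuum equation admits only one further geometry, \eqref{eq:nariai}. Its connection is that of the Nariai metric, which in general relativity requires a cosmological constant. Its orbits have constant radius, so it cannot describe the exterior of an isolated body.

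The Landsberg hypothesis cannot simply be dropped from Theorem \ref{thm:RF}. Translating the indicatrices of a pseudo-Finsler metric by a Killing field preserves the flag curvatures \cite{JV}. Applied to the Schwarzschild metric and its static Killing field, this produces Ricci-flat, spherically symmetric spaces that are neither flat nor pseudo-Riemannian. We do not know whether the two theorems extend to weakly Landsberg spaces, for which only the trace of the Landsberg tensor vanishes. Their vacuum equation is still \eqref{eq:vac}, but their parallel transport need only preserve the fiber volume, so our argument does not apply.

\appendix

\section{Connection coefficients and curvature components}\label{app}

By symmetry, each geodesic projects to a great circle of $S^m$, and its motion is governed by the three-dimensional Lagrangian $L(x,y^0,y^1,w)$. In normal coordinates on the sphere, the spray coefficients are therefore $G^0$, $G^1$ and $\beta wv$. It follows that $\delta_\alpha$ fixes the direction $v/w$.

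For $e\in TS^m$, put $f_e=(e\cdot v)/w$, and let $\nabla f_e$ be its gradient with respect to $d\Omega^2$. The horizontal lift of $e$ is $e^h-V_e$, where $e^h$ is the Levi-Civita lift on the round sphere and
\[
V_e=f_eB+\beta\nabla f_e,\qquad B=(\dd_wG^\alpha)\dd_\alpha+(\dd_wG^w)\dd_w .
\]

Assume that $L$ is Landsberg. Then $\delta_\alpha$ preserves $\hat g+\varrho\,d\Omega^2$, and hence both $\hat g$ and $\varrho$. The lift $e^h$ preserves the fiber metric by symmetry, so $V_e$ is a Killing field of that metric. The Hessian of $f_e$ on the sphere of directions is $-f_e\,d\Omega^2$. The three blocks of the Killing equation thus read
\[
\mathcal L_B\hat g=0,\qquad \hat g(B,\cdot)+\varrho\,d\beta=0,\qquad B\varrho=2\beta\varrho .
\]
So $\beta$ is a potential and $B=A_\beta$. Applying $\delta_\alpha$ shows that $\beta_\alpha$ is a potential and that $[\delta_\alpha,B]=A_{\beta_\alpha}$.

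Next, $\delta_\alpha w=-\dd_\alpha(\beta w^2)=-wD_\alpha\beta$ and $\delta_\alpha\lambda=0$. This gives the first equation \eqref{eq:nu}. On $0$-homogeneous functions $D_\gamma=w\dd_\gamma$, and
\[
[\delta_\alpha,w\dd_\gamma]\beta=-D_\alpha\beta\,D_\gamma\beta+w(\dd_\alpha\dd_\gamma G^i)\dd_i\beta
\]
is symmetric in $\alpha,\gamma$. This gives the second equation \eqref{eq:nu}.

Finally, $[\nabla f_e,\nabla f_{e'}]=f_e\nabla f_{e'}-f_{e'}\nabla f_e$, and so $[V_e,V_{e'}]=(B\beta+\beta^2)(f_e\nabla f_{e'}-f_{e'}\nabla f_e)$. Adding the curvature of the round sphere, we find
\begin{equation}\label{eq:curv}
\cR(\partial_0,\partial_1)=Z,\qquad \cR(\partial_\alpha,e)=f_eA_{\beta_\alpha}+\beta_\alpha\nabla f_e,\qquad \cR(e,e')=a\big[(e'\cdot v)\,e-(e\cdot v)\,e'\big].
\end{equation}
Taking the trace over $\partial_0$, $\partial_1$, $v/w$ and the $m-1$ directions perpendicular to $v$ gives
\[
R=y^1Z^0-y^0Z^1+wA_{\beta_\alpha}^{\,\alpha}-y^\alpha A_{\beta_\alpha}^{\,w}+(m-1)(aw^2-w\beta_\alpha y^\alpha),
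\]
which is \eqref{eq:R}.

\end{document}
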